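\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}

\title[A short proof of normal domination]{A short proof of Pinelis's normal domination theorem for supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pinelis proved that a supermartingale whose increments lie in predictable intervals of lengths $2s_i$ is dominated by a centered normal variable of variance $\sum s_i^2$, with respect to the test functions $(u-t)_+^5$. His proof rests on a two-point inequality, established by a long, computer-assisted case analysis. We prove that inequality in less than a page, by examining a point where the ratio of its two sides is largest. The resulting proof of the full theorem is self-contained and uses no numerical computation.
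\end{abstract}

\maketitle

\section{Introduction}

Throughout, $Z$ is standard normal, $u_+=\max(u,0)$ and $u_+^k=(u_+)^k$. Let $\mathcal F_+^{(5)}$ be the class of functions $f\colon\R\to\R$ of the form
\[
f(u)=\int_\R (u-t)_+^5\,\mu(dt),
\]
where $\mu\ge0$ is a Borel measure. The following is the main result of \cite{P06}. It is Theorem 2.1 of the arXiv version, together with its tail corollary.

\begin{theorem}[Pinelis]\label{thm}
Let $S_0\le0,S_1,S_2,\dots$ be a supermartingale with respect to a filtration $(H_k)$, and let $X_k=S_k-S_{k-1}$. Suppose that for each $k\ge1$ there are $H_{k-1}$-measurable random variables $C_{k-1},D_{k-1}$ and a constant $s_k>0$ such that, almost surely,
\[
C_{k-1}\le X_k\le D_{k-1},\qquad D_{k-1}-C_{k-1}\le 2s_k .
\]
Let $n\ge1$ and $s=\sqrt{s_1^2+\dots+s_n^2}$. Then
\begin{equation}\label{main}
\E f(S_n)\le \E f(sZ)\qquad\text{for all }f\in\mathcal F_+^{(5)}.
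\end{equation}
Consequently,
\begin{equation}\label{tail}
\P(S_n\ge x)\le 5!\,(e/5)^5\;\P(sZ\ge x)\qquad\text{for all }x\in\R.
\end{equation}
\end{theorem}

\subsection*{Previous work}
For $f(u)=e^{hu}$ and non-random intervals, \eqref{main} goes back to Hoeffding \cite{H}. For Rademacher sums, Eaton \cite{E} proved a comparison that essentially allows the exponent $3$ in place of $5$. Bentkus \cite{B} obtained \eqref{tail} for martingales, with a constant above $400$ in place of $5!(e/5)^5=5.699\ldots$. Theorem~\ref{thm} was proved in \cite{P06}. Pinelis returned to the subject in \cite[Section 6.3]{P15}, as an application of duality for cones of multiply monotone functions.

All the difficulty lies in the case of a single two-point increment, which is Lemma~\ref{lem} below. The only earlier proof of that case known to me is the proof of \cite[Lemma 5.1.2]{P06}. It writes the normal moment explicitly through the normal density and tail, and reduces the claim to the sign of an auxiliary transcendental function of two variables. This function is studied on two regions. Its critical points are located by Sturm's theorem or Mathematica, and its sign is evaluated at algebraic points given by the roots $0.269\ldots$ and $0.865\ldots$. Each boundary piece is treated separately, and so is the behavior at infinity.

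\subsection*{What is new}
The contribution of this note is the proof of Lemma~\ref{lem}. It replaces the analysis just described by the first and second derivative tests at one point. The only other ingredients are Jensen's inequality, one Gaussian integration by parts, one factorization, and the binomial expansion of $(b-a)^5$. The passage from the lemma to the theorem is standard. It is written out in Section~\ref{sec:thm}, so that no result of the cited papers is used.

\section{The two-point inequality}

\begin{lemma}\label{lem}
For all $x\in\R$ and $p\in[0,1]$, with $q=1-p$,
\[
L(x,p):=p\,(x+2q)_+^5+q\,(x-2p)_+^5\ \le\ R(x):=\E(x+Z)_+^5 .
\]
\end{lemma}

\begin{proof}
Both $L$ and $R$ are $C^2$, and $R>0$. Gaussian integration by parts gives
\begin{equation}\label{ode}
5R-xR'=5\,\E\, Z(x+Z)_+^4=20\,\E(x+Z)_+^3=R''.
\end{equation}

\emph{Step 1: a maximum point.}
Suppose that $L/R>1$ somewhere. By Jensen's inequality, $R(x)\ge x_+^5$. Hence $L/R\le1$ for $p\in\{0,1\}$, and $L/R\le(1+2/x)^5$ for $x>0$. Also, $L=0$ for $x\le-2$. So $L/R$ attains a maximum $\lambda>1$ at some point $(x,p)$ with $0<p<1$. The function $L-\lambda R$ has its maximum, zero, at the same point. Therefore, at this point,
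\[
L=\lambda R,\qquad L_x=\lambda R',\qquad L_{xx}\le\lambda R'',\qquad L_p=0,
\]
where subscripts denote partial derivatives. By \eqref{ode}, the first three relations give
\begin{equation}\label{sub}
L_{xx}\le 5L-xL_x .
\end{equation}
We show that \eqref{sub} forces $L_p>0$.

\emph{Step 2: the derivatives in $x$.}
Put $a=(x-2p)_+$ and $b=(x+2q)_+$. Then $0\le b-a\le2$, and $b>0$ because $L>0$. Differentiating, and using $u_+^5=u\,u_+^4$, we find
\[
L_{xx}=20\,(pb^3+qa^3),\qquad 5L-xL_x=10\,pq\,(b^4-a^4).
\]
Since $b^4-a^4\le2(b^3+ab^2+a^2b+a^3)$, inequality \eqref{sub} yields
\begin{equation}\label{factor}
\begin{aligned}
0&\ge pb^3+qa^3-pq\,(b^3+ab^2+a^2b+a^3)\\
&=p^2b^3-pq\,(ab^2+a^2b)+q^2a^3=(pb-qa)(pb^2-qa^2).
\end{aligned}
\end{equation}
If $pb>qa$, both factors would be positive, because $b\ge a$. Hence $pb\le qa$. In particular $a>0$, and so $b-a=2$.

\emph{Step 3: the derivative in $p$.}
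The inequality $pb\le qa$ says that $p\le a/(a+b)$. Since $b^4\ge a^4$, it follows that
\[
pb^4+qa^4\le\frac{ab^4+ba^4}{a+b}=ab\,(a^2-ab+b^2).
\]
Using $10=5(b-a)$ and the binomial theorem, we obtain
\begin{align*}
L_p&=b^5-a^5-10\,(pb^4+qa^4)\\
&\ge b^5-a^5-5ab\,(b-a)(a^2-ab+b^2)=(b-a)^5>0 .
\end{align*}
This contradicts $L_p=0$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:thm}

\subsection*{One increment}
Fix $k\ge1$ and $t\in\R$, and write $\E_{k-1}$ for conditional expectation given $H_{k-1}$. We have $(S_k-t)/s_k=y+2\theta$, where
\[
y=\frac{S_{k-1}+C_{k-1}-t}{s_k},\qquad \theta=\frac{X_k-C_{k-1}}{2s_k}\in[0,1],
\]
and $y$ is $H_{k-1}$-measurable. By convexity,
\[
(y+2\theta)_+^5\le\theta\,(y+2)_+^5+(1-\theta)\,y_+^5 .
\]
Let $p=\E_{k-1}\theta\in[0,1]$. The conditional expectation of the right-hand side is $L(y+2p,p)$. The supermartingale property gives $y+2p\le(S_{k-1}-t)/s_k$. Since $R$ is increasing, Lemma~\ref{lem} shows that
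\[
\E_{k-1}\Bigl(\frac{S_k-t}{s_k}\Bigr)_+^5\le L(y+2p,p)\le R(y+2p)\le R\Bigl(\frac{S_{k-1}-t}{s_k}\Bigr).
\]
Let $Z_1,\dots,Z_n$ be independent standard normal variables, independent of $(S_k)$. Multiplying by $s_k^5$ and taking expectations, we get
\begin{equation}\label{step}
\E(S_k-t)_+^5\le\E(S_{k-1}+s_kZ_k-t)_+^5\qquad\text{for all }t\in\R .
\end{equation}

\subsection*{Iteration}
Put $W_k=\sum_{j=k+1}^n s_jZ_j$. Condition on $W_k$ and apply \eqref{step} with $t-W_k$ in place of $t$. This gives
\[
\E(S_k+W_k-t)_+^5\le\E(S_{k-1}+W_{k-1}-t)_+^5,\qquad k=1,\dots,n.
\]
Now $W_n=0$, $S_0\le0$, and $W_0$ has the law of $sZ$. Hence
\begin{equation}\label{fifth}
\E(S_n-t)_+^5\le\E(sZ-t)_+^5\qquad\text{for all }t\in\R .
\end{equation}
Integrating against $\mu(dt)$ proves \eqref{main}, by Tonelli's theorem.

\subsection*{The tail bound}
This is a special case of Pinelis's log-concavity argument \cite{P98}. By scaling, assume $s=1$. Let $T(u)=\P(Z\ge u)$. The function $\log T$ is concave, because $-T(u)/T'(u)=\int_0^\infty e^{-uv-v^2/2}\,dv$ is positive and decreasing. So, with $h=-T'(x)/T(x)>0$, we have $T(u)\le T(x)e^{-h(u-x)}$ for all $u$. Take $t=x-5/h$. Markov's inequality and \eqref{fifth} give
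\[
\Bigl(\frac5h\Bigr)^5\P(S_n\ge x)\le\E(Z-t)_+^5=\int_t^\infty5(u-t)^4\,T(u)\,du\le\frac{5!\,e^5}{h^5}\,T(x).
\]
This is \eqref{tail}, and the proof of Theorem~\ref{thm} is complete. \qed

\section{Two remarks}

Neither remark is needed for the proof.

\subsection*{Relation to the original proof}
Step 1 is the classical maximum principle for a ratio, and \eqref{ode} is an instance of Stein's identity. The expression $(5L-xL_x-L_{xx})/20$ also occurs in \cite{P06}, as the polynomial $d(r,t)$ with $r=q$ and $t=-x$. The two roots in $r$ found there correspond to the two factors in \eqref{factor}.

This expression has the unfavorable sign when $a^2/b^2<p/q<a/b$. So the maximum principle in $x$ alone, with $p$ fixed, gives no contradiction. The new point is to maximize $L/R$ over $p$ as well. By Step 3, $L$ is strictly increasing in $p$ throughout the unfavorable region, so no maximum lies there.

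\subsection*{The exponent $5$ cannot be lowered}
I make no claim of novelty for this observation. Let $2<\alpha<5$, $c=(\alpha-2)/3$ and $\delta=c/x$, where $x\to\infty$. Let $X$ be the centered variable with values $\delta\pm1$. Then
\[
\E X^2=1-\delta^2,\qquad \E X^3=2\delta(1-\delta^2),\qquad \E X^4=1+O(\delta^2).
\]
We have $(1+u)_+^\alpha=\sum_{j=0}^4\binom\alpha j u^j+O(|u|^5)$ uniformly in $u\in\R$. Therefore
\begin{align*}
x^4\Bigl[\E\Bigl(1+\frac Xx\Bigr)_+^\alpha-\E\Bigl(1+\frac Zx\Bigr)_+^\alpha\Bigr]
&\longrightarrow-\binom\alpha2c^2+2\binom\alpha3c-2\binom\alpha4\\
&=\binom\alpha2\frac{(\alpha-2)(5-\alpha)}{18}>0 .
\end{align*}
So \eqref{fifth} fails with the exponent $\alpha$, already for $n=1$. It then fails for every exponent $\beta\in(0,\alpha)$ too, since $(u-t)_+^\alpha$ is a positive constant times $\int_t^\infty(u-v)_+^\beta(v-t)^{\alpha-\beta-1}\,dv$.

\begin{thebibliography}{9}

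\bibitem{B} V. Bentkus, \emph{On measure concentration for separately Lipschitz functions in product spaces}, Israel J. Math. \textbf{158} (2007), 1--17.

\bibitem{E} M. L. Eaton, \emph{A note on symmetric Bernoulli random variables}, Ann. Math. Statist. \textbf{41} (1970), 1223--1226.

\bibitem{H} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{P98} I. Pinelis, \emph{Optimal tail comparison based on comparison of moments}, in: High Dimensional Probability (Oberwolfach, 1996), Progr. Probab. \textbf{43}, Birkh\"auser, 1998, 297--314.

\bibitem{P06} I. Pinelis, \emph{On normal domination of (super)martingales}, Electron. J. Probab. \textbf{11} (2006), 1049--1070; arXiv:math/0512382. Numbering and descriptions of the proof refer to the arXiv version.

\bibitem{P15} I. Pinelis, \emph{Convex cones of generalized multiply monotone functions and the dual cones}, arXiv:1501.06599 (2015).

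\end{thebibliography}

\end{document}
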